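\documentclass[12pt]{article}
\usepackage[paper=letterpaper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Haves and Have-Nots without Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chambers and Ye (2024) show that a symmetric and separable weak order over allocations satisfies sufficientarian judgment exactly when it counts the agents who consume in a sufficient set. We remove separability, symmetry, and completeness at once. To do so we extend sufficientarian judgment to unequal allocations and to groups, which adds nothing under their assumptions. When any two bundles have an upper bound, the extended axiom characterizes \emph{maximin sufficientarianism}: there are many sufficient sets, and an allocation is judged by the one on which it does worst. We determine the size of the groups to which the axiom must apply. With one good it is one. With several goods and $n$ agents it is $n$ in general, and $\max\{1,n-2\}$ under symmetry. Without upper bounds a characterization still exists, but it must compare exponentially many allocations. Finally, keeping separability and the original axiom, we classify the weak orders that need not be symmetric, and identify the environments in which completeness is redundant.
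\end{abstract}

\section{Introduction}

Suppose that a government records how many of its citizens have enough food and how many have enough clean water, and rates its performance by the smaller of the two numbers. Its concern is that people have enough. Yet it is not sufficientarian in the sense of \citet{CY}, because no single headcount describes its ranking. Whether feeding one more person is an improvement depends on whether food or water is the more widespread problem, and so on the consumption of everybody else.

The main theorem of \citet{CY} characterizes the single headcount by weak order, symmetry, separability, and \emph{sufficientarian judgment}. The last axiom concerns a society in which everyone has the same bundle. If giving Alice a different bundle is a social loss, then nothing subsequently given to Bob is a social gain. Our government obeys this axiom and violates only separability. The same is true of maximin. In this paper we ask what sufficientarian judgment implies when the other axioms are taken away.

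It helps to read the axiom backwards. Call Bob \emph{needy} if society could gain by changing his consumption alone. The axiom says that if Bob is needy, then giving Alice a copy of Bob's bundle is no gain. Chambers and Ye require this only when everyone but Alice has the same bundle, and separability carries it to all other allocations. We require it at all allocations directly. We speak of \emph{$k$-judgment} when up to $k$ agents may receive copies of needy agents' bundles at the same time. For separable weak orders, all of these conditions are equivalent to the original one.

Our main result is a characterization that uses neither separability, symmetry, nor completeness. It assumes a preorder for which any two bundles have a common upper bound, as every monotone ranking on a commodity space does. Then $n$-judgment, where $n$ is the number of agents, holds if and only if the ranking is \emph{maximin sufficientarian}. Such a ranking has a family of sufficient sets. Each set gives an allocation a score, which depends on who consumes in that set, and the lowest score decides.

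We then establish how far the hypotheses can be weakened. With one good, $1$-judgment is enough, and under symmetry it even implies completeness. With two or more goods, the smallest $k$ that works is $n$, or $\max\{1,n-2\}$ under symmetry. For two agents, separability can simply be deleted from the list of Chambers and Ye, and the remaining axioms characterize the symmetric maximin sufficientarian weak orders. This is false for every $n\geq 3$. We also give a characterization that does not assume upper bounds. It involves exponentially many allocations at a time, and we prove that this is unavoidable.

Finally, we strengthen the original theorem without changing its central axiom. A weak order satisfies separability and sufficientarian judgment if and only if it is a dictatorship or compares the sets of agents who have enough by a qualitative measure. Under symmetry, the single headcount follows even if completeness is replaced by the existence of lower bounds.

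After a discussion of the literature, Section~\ref{sec:model} gives the model and the main theorem. Section~\ref{sec:structured} turns to ordered consumption spaces and shows that the theorem is sharp. Section~\ref{sec:separable} restores separability, Section~\ref{sec:unbounded} removes upper bounds, and Section~\ref{sec:conclusion} concludes.

\subsection{Related Literature}

Sufficientarian rankings of welfare vectors are axiomatized by \citet{AMV} and \citet{BCK}. \citet{NS} obtain multiple thresholds for separable and anonymous orderings. The abstract framework, the endogenous sufficient set, and sufficientarian judgment are due to \citet{CY}. More recently, \citet{BSV} characterize sufficientarian grading rules on finite products of chains, along with several rankings derived from them. Their grading rules are separable and symmetric, and determine a single sufficient set.

Several members of our class appear in \citet{CY} as examples: maximin, a rank-weighted maximin, dictatorships, and headcounts weighted by numbers or by a qualitative measure. That paper does not characterize them. It also suggests weakening completeness, and points out for two agents that its axiom resembles the lattice condition of \citet{Kreps}.

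For one good, the functional forms we obtain are known to follow from lattice conditions of this kind. \citet{CM} describe the functions on a bounded chain that preserve the minimum of any two comonotonic vectors. \citet{CMWW} and \citet{KZ} give related representations for distributions. These results assume the lattice property for all comonotonic pairs, or all pairs of distributions. What is new in one dimension is that a two-agent condition implies it, without completeness. With several goods the sufficient sets need not be nested, and the two-agent condition is in general too weak. The form of our impossibility result in Section~\ref{sec:unbounded} follows \citet{SS}.

\section{The Model and Results}\label{sec:model}

There is a nonempty set $A$ of bundles and a set $N=\{1,\ldots,n\}$ of agents, with $n\geq2$. An \emph{allocation} is an element of $A^N$. We identify $b\in A$ with the allocation giving $b$ to everyone, and write $a_ix$ for the allocation $x$ with $i$'s bundle replaced by $a$. For $S\subseteq A$, let
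\[
N_S(x)=\{i\in N:x_i\in S\},\qquad m_x(S)=|N_S(x)|.
\]
We omit braces around singletons. Throughout, $\succeq$ is a \emph{preorder} on $A^N$, that is, a reflexive and transitive relation. It is a \emph{weak order} if it is also complete. The following three axioms are those of \citet{CY}.

\medskip\noindent\textbf{Symmetry}: $x\sim x\circ\sigma$ for every allocation $x$ and permutation $\sigma$ of $N$.

\medskip\noindent\textbf{Separability}: For every $M\subseteq N$ and $x,x'\in A^N$, whether $(x_M,y_{-M})\succeq(x'_M,y_{-M})$ holds does not depend on $y$.

\medskip\noindent\textbf{Sufficientarian judgment}: If $b\succ a_ib$, then $a_ib\succeq c_j(a_ib)$ for all $j\neq i$ and $c\in A$.

\medskip
A relation is \emph{sufficientarian} if it is represented by $x\mapsto m_x(S)$ for some $S\subseteq A$. Theorem~1 of \citet{CY} states that these are exactly the weak orders satisfying the three axioms.

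Say that agent $j$ is \emph{needy} at $y$ if $y\not\succeq c_jy$ for some $c\in A$. Our axiom has a parameter $k\in\{1,\ldots,n\}$, and becomes stronger as $k$ grows.

\medskip\noindent\textbf{$k$-judgment}: Suppose that $x$ and $y$ differ for at most $k$ agents, and that whenever $x_i\neq y_i$, we have $x_i=y_j$ for some $j$ who is needy at $y$. Then $y\succeq x$.

\medskip
For a weak order, $1$-judgment reads as follows: if $i\neq j$, $x_i=x_j$, and $x\succ a_ix$, then $a_ix\succeq c_j(a_ix)$ for all $c$. Sufficientarian judgment is the case of constant $x$, and under separability this case implies the others.

Next, write $a\geq^*b$ if $a_ix\succeq b_ix$ for all $i$ and $x$. This is a preorder on $A$. By transitivity, $x\succeq y$ whenever $x_i\geq^*y_i$ for all $i$. The \emph{width} of a preorder is the supremum of the sizes of its antichains, that is, its sets of pairwise incomparable elements. For a symmetric and separable weak order, $\geq^*$ is complete and so has width one. We need much less.

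\medskip\noindent\textbf{Upper bounds}: For all $a,b\in A$, there is $c\in A$ with $c\geq^*a$ and $c\geq^*b$.

\medskip
We call $\succeq$ \emph{maximin sufficientarian} if there are a family $\mathcal S$ of subsets of $A$, a partially ordered set $\Lambda$, and functions $v_S:2^N\to\Lambda$, nondecreasing with respect to inclusion, such that the least element
\begin{equation}\label{eq:rep}
W(x)=\min_{S\in\mathcal S}v_S\bigl(N_S(x)\bigr)
\end{equation}
exists for every $x$, and $x\succeq y$ iff $W(x)\geq W(y)$. The members of $\mathcal S$ are the \emph{sufficient sets}.

With $v_S(M)=|M|$, one sufficient set gives sufficientarianism, and two give the government of the introduction. To obtain maximin for a utility $u:A\to\mathbb R$, take $S=\{a:u(a)>s\}$ for each $s\in u(A)$, with $v_S(N)=+\infty$ and $v_S(M)=s$ for $M\neq N$.

\begin{theorem}\label{thm:main}
Let $\succeq$ be a preorder satisfying upper bounds. Then $\succeq$ is maximin sufficientarian iff it satisfies $n$-judgment. Moreover, each of the following implies that $\succeq$ is maximin sufficientarian:
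\begin{enumerate}[label=(\alph*)]
\item $\succeq$ satisfies $1$-judgment, and $\geq^*$ is complete;
\item $\succeq$ satisfies symmetry and $1$-judgment, and $\geq^*$ has width at most three;
\item $\succeq$ satisfies symmetry and $\max\{1,n-2\}$-judgment.
\end{enumerate}
The sufficient sets can be chosen to be closed upwards under $\geq^*$.
\end{theorem}

We begin with a lemma, which also shows what completeness and symmetry add to the representation. Say that $S$ \emph{binds} at $x$ if $N_S(z)\subseteq N_S(x)$ implies $x\succeq z$. In that case, any improvement on $x$ must bring some new agent into $S$.

\begin{lemma}\label{lem:bind}
A preorder is maximin sufficientarian with family $\mathcal S$ iff at every allocation some member of $\mathcal S$ binds. In that case $\Lambda$ can be taken to be linearly ordered if $\succeq$ is complete, and to be $[0,1]$ if $\succeq$ has a utility representation. If $\succeq$ is symmetric, each $v_S(M)$ can in addition be taken to depend only on $|M|$.
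\end{lemma}

\begin{proof}
Suppose that $S$ attains the minimum in \eqref{eq:rep} at $x$, and that $N_S(z)\subseteq N_S(x)$. Then $W(z)\leq v_S(N_S(z))\leq v_S(N_S(x))=W(x)$, so $S$ binds.

Conversely, let $\Lambda$ consist of the subsets of $A^N$ that are closed downwards under $\succeq$, ordered by inclusion. This order is linear if $\succeq$ is complete. Put $L(x)=\{z:x\succeq z\}$ and
\[
v_S(M)=\bigcup\{L(z):N_S(z)\subseteq M\}.
\]
Then $v_S$ is nondecreasing and $v_S(N_S(x))\supseteq L(x)$, with equality if $S$ binds at $x$. Hence $W=L$, which represents $\succeq$. Given a utility representation $u$, which we may take to have values in $[0,1]$, use instead $v_S(M)=\sup\{u(z):N_S(z)\subseteq M\}$, with $\sup\varnothing=0$. Under symmetry, both definitions are invariant under permutations of the agents.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $S$ binds at $y$. If $y_j\in S$, then $N_S(c_jy)\subseteq N_S(y)$ for all $c$, so $j$ is not needy. Needy agents therefore consume outside $S$. Any $x$ as in the statement of $n$-judgment then has $N_S(x)\subseteq N_S(y)$, and so $y\succeq x$. Thus every maximin sufficientarian relation satisfies $n$-judgment, with or without upper bounds.

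Now assume $n$-judgment or one of (a)--(c). In each case $1$-judgment holds. Bundles that are equivalent under $\geq^*$ are interchangeable in every allocation. We may therefore keep one from each class and assume that $\geq^*$ is antisymmetric.

\emph{Step 1: reduction to finitely many bundles.} Fix $x$ and let $U=\{z:x\not\succeq z\}$. If $z\in U$ and $z'\succeq z$, then $z'\in U$. For $T\subseteq N$, define
\[
S_T=\{a\in A:\text{there is no $j\in T$ with }x_j\geq^*a\}.
\]
These sets are closed upwards, so by Lemma~\ref{lem:bind} it is enough to show that one of them binds at $x$. Suppose that none does. For each $T$, choose $z^T\in U$ with $N_{S_T}(z^T)\subseteq N_{S_T}(x)$. By upper bounds, there is a finite $F\subseteq A$ that contains all bundles of $x$ and of the $z^T$, and has a $\geq^*$-greatest element $t$.

For $y\in F^N$, let $T(y)=\{i:y_i\neq t\}$ and $B(y)=\{y_i:i\in T(y)\}$. Call $y$ \emph{critical} if $y\notin U$ and $t_iy\in U$ for all $i\in T(y)$. Every member of $T(y)$ is then needy at $y$. Call $z\in F^N$ a \emph{reassignment} of $y$ if $T(z)=T(y)$ and $B(z)\subseteq B(y)$.

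\emph{Step 2: a critical allocation with a reassignment in $U$.} Order $F^N$ coordinatewise by $\geq^*$, and choose a maximal element $y$ of $F^N\setminus U$ lying above $x$. It is critical. Furthermore, $B(y)$ is an antichain. Indeed, if $y_j>^*y_i$ with $i,j\in T(y)$, then $1$-judgment gives $y\succeq(y_j)_iy$, so that $(y_j)_iy\notin U$, contrary to maximality.

Let $T=T(y)$. For $i\in T$ we have $x_i\notin S_T$, and hence $z^T_i\notin S_T$. So there is $j(i)\in T$ with $y_{j(i)}\geq^*x_{j(i)}\geq^*z^T_i$. Let $z$ give $y_{j(i)}$ to each $i\in T$ and $t$ to everyone else. Then $z$ is a reassignment of $y$, and $z\in U$ because $z\succeq z^T$.

Under $n$-judgment $y\succeq z$, which contradicts $y\notin U$. In case (a), $B(y)$ has at most one element, so $z=y$, with the same contradiction.

\emph{Step 3: cases (b) and (c).} Let $B$ be the set $B(y)$ of Step 2. In case (b), $|B|\leq3$. Consider all pairs $(y,z)$ such that $y$ is critical, $B(y)\subseteq B$, and $z\in U$ is a reassignment of $y$. Step 2 provides one. From now on, let $(y,z)$ be such a pair with $h=|T(y)|$ as small as possible and, subject to this, with as few \emph{movers} as possible. A mover is an agent $i$ with $y_i\neq z_i$.

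For $C\subseteq B$, put $d(C)=m_z(C)-m_y(C)$, so that $d(B)=0$. There are no movers $i,j$ with $y_i=z_j$, since exchanging $z_i$ and $z_j$ would keep $z$ in $U$ and reduce the number of movers. Therefore
\begin{equation}\label{eq:sign}
d(y_i)<0<d(z_i)\quad\text{for every mover }i.
\end{equation}

We claim that $d$ is positive on only one bundle or negative on only one bundle. This is clear if $|B|\leq3$. In case (c), suppose that $d$ is positive on two bundles. Both occur in $y$, as $B(z)\subseteq B(y)$. By \eqref{eq:sign}, the agents holding them in $y$ are not movers. There are then at most $n-2$ movers, so $y\succeq z$, a contradiction. This proves the claim.

Take a mover $i$, and put $a=y_i$, $b=z_i$, and $y'=b_iy$. By $1$-judgment, $y'\notin U$. Since $m_{y'}(a)=m_y(a)-1\geq m_z(a)$, the allocation $z$ is also a reassignment of $y'$. The pair $(y',z)$ has fewer movers, so $y'$ is not critical. Replace bundles of $y'$ by $t$, one at a time, for as long as this is possible without entering $U$. The result is a critical allocation $y''$ with $h''=|T(y'')|<h$. Put $C=B(y'')\subseteq B$. We have
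\begin{equation}\label{eq:cap}
m_u(C)<h''\quad\text{for all }u\in U\cap F^N.
\end{equation}
Otherwise, we could leave unchanged $h''$ agents who consume in $C$ under $u$, give $t$ to all others, and permute the agents. This would produce a reassignment of $y''$ in $U$, contrary to the minimality of $h$.

By \eqref{eq:cap}, $m_z(C)<h''$. Also $m_y(C)<h''$. If not, then since $h>h''$, some $j\in T(y)$ would have $m_{t_jy}(C)\geq h''$, although $t_jy\in U$. On the other hand, $m_{y'}(C)\geq h''$. It follows that $b\in C$, $a\notin C$, and $m_y(C)=h''-1$. Hence $d(C)\leq0$.

If $a$ is the only bundle on which $d$ is negative, then $d(C)\geq d(b)>0$. If $b$ is the only bundle on which $d$ is positive, then $d(C)=-d(B\setminus C)\geq-d(a)>0$. Either way we have a contradiction.
\end{proof}

\section{Structured economic environments}\label{sec:structured}

In this section $A$ carries a partial order $\geq$ under which any two bundles have an upper bound. The leading example is $\mathbb R^m_+$. A set is \emph{monotone} if it is closed upwards under $\geq$.

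\medskip\noindent\textbf{Monotonicity}: If $x_i\geq y_i$ for all $i$, then $x\succeq y$.

\medskip
Under monotonicity, $a\geq b$ implies $a\geq^*b$. So upper bounds holds, and the width of $\geq^*$ is at most that of $\geq$. Conversely, \eqref{eq:rep} is monotone whenever the sufficient sets are. Theorem~\ref{thm:main} thus gives the following.

\begin{corollary}\label{cor:monotone}
A preorder satisfies monotonicity and $n$-judgment iff it is maximin sufficientarian with monotone sufficient sets.
\end{corollary}

For one good and symmetric rankings, there is a simpler formula. Write $x_{(1)}\leq\cdots\leq x_{(n)}$ for the bundles of $x$ in increasing order.

\begin{corollary}\label{cor:onegood}
Suppose that $\geq$ is linear. A preorder satisfies symmetry, monotonicity, and $1$-judgment iff it is represented by
\[
x\mapsto\min_{1\leq l\leq n}f_l(x_{(l)})
\]
for some nondecreasing functions $f_1,\ldots,f_n$ from $A$ to a linearly ordered set. In particular, these axioms imply completeness.
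\end{corollary}

\begin{proof}
Assume the axioms. By Theorem~\ref{thm:main}(a), a monotone set binds at every allocation. To compare $x$ and $y$, we may suppose that both are in increasing order. Let $z$ be their coordinatewise minimum, and let the monotone set $S$ bind at $z$. Both $N_S(x)$ and $N_S(y)$ are final segments of $N$, so their intersection $N_S(z)$ equals one of them, say $N_S(x)$. Then $y\succeq z\succeq x$. Hence $\succeq$ is complete.

With $L$ and $\Lambda$ as in Lemma~\ref{lem:bind}, let $f_l(a)=\bigcup\{L(z):z_{(l)}\leq a\}$. Then $f_l(x_{(l)})\supseteq L(x)$. Let the monotone set $S$ bind at $x$. If $m_x(S)=n$, then $L(x)=A^N$ and equality holds for all $l$. Otherwise take $l=n-m_x(S)$. If $z_{(l)}\leq x_{(l)}$, then $m_z(S)\leq m_x(S)$, so $x\succeq z$ by symmetry. Equality therefore holds for this $l$.

Conversely, the formula is symmetric and monotone. If $l$ attains the minimum at $x$, then $\{a:a>x_{(l)}\}$ binds at $x$, so $1$-judgment holds.
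\end{proof}

The rank-weighted maximin rules in Example~1 of \citet{CY} correspond to linear functions $f_l$.

\subsection{On how much judgment is needed}

Say that an axiom \emph{suffices} if every monotone weak order satisfying it is maximin sufficientarian. Say that it \emph{suffices under symmetry} if this is so for symmetric monotone weak orders. The next result shows that the constants in Theorem~\ref{thm:main} cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $w$ be the width of $(A,\geq)$.
\begin{enumerate}
\item For $k<n$, $k$-judgment suffices iff $w=1$.
\item $1$-judgment suffices under symmetry iff $\min\{n,w\}\leq3$.
\item If $w\geq n$, then $k$-judgment suffices under symmetry iff $k\geq n-2$.
\item If $n\geq3$ and $A$ contains bundles $a<b<c$, then sufficientarian judgment does not suffice, even under symmetry.
\end{enumerate}
\end{theorem}

The space $\mathbb R^m_+$ has infinite width for $m\geq2$. There, the smallest $k$ that suffices is $n$, and the smallest that suffices under symmetry is $\max\{1,n-2\}$.

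For $U\subseteq A^N$, let $\succeq_U$ be the weak order represented by the indicator function of $U$. At an allocation $y\notin U$, agent $j$ is needy iff $c_jy\in U$ for some $c$.

\begin{proof}
The positive statements follow from Theorem~\ref{thm:main}. The negative statements in parts 1--3 come from one construction.

A \emph{cap on $C\subseteq A$} is a condition of the form $|N_C(x)\cap K|\leq\ell$, where $K\subseteq N$. Let $B$ be a finite antichain with at least two elements, and let $G$ be the set of bundles weakly above some member of $B$. Let $H$ be the set of allocations satisfying the cap $m_x(A\setminus G)\leq0$ and certain caps on subsets of $B$. We will choose these so that $H\cap B^N$ splits into nonempty sets $Y$ and $Z$ with two properties. Each member of $Y$ uses every bundle of $B$, and it differs from each member of $Z$ for more than $k$ agents. Put $U=H\setminus Y$.

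The elements of $B$ are minimal in $G$. Hence $H$ and $U$ are closed under increases in consumption, and $\succeq_U$ is monotone.

Suppose that $(x,y)$ violates $k$-judgment, so that $x\in U$ and $y\notin U$. If $y$ violates a cap on $C$, then every needy agent consumes in $C$. So $N_C(x)\supseteq N_C(y)$, and $x$ violates the same cap, which is impossible. Otherwise $y\in Y$. Then $x\in U\cap B^N=Z$, so more than $k$ agents have changed bundles, which is also impossible. Thus $k$-judgment holds.

At $y\in Y$ every agent is needy, since giving her an upper bound of $B$ leads into $U$. Any $z\in Z$ uses only bundles that occur in $y$, and $z\succ_Uy$. So $n$-judgment fails, and $\succeq_U$ is not maximin sufficientarian.

For part 1, let $B=\{a,b\}$. For each $j\neq1$, require that at most one of agents $1$ and $j$ consume $a$, and that at most one of them consume $b$. We can take $Y=\{(a,b,\ldots,b)\}$, $Z=\{(b,a,\ldots,a)\}$, and $k=n-1$.

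For parts 2 and 3, let $4\leq h\leq\min\{n,w\}$ and $B=\{p,q,r_1,\ldots,r_{h-2}\}$. For each $l$, impose
\[
m_x(r_l)\leq1,\qquad m_x(\{p,r_l\})\leq2,\qquad m_x(B\setminus\{p,r_l\})\leq n-2.
\]
On $B^N$, the last two caps say that $m_x(p)+m_x(r_l)=2$. So $H\cap B^N$ contains two kinds of allocations. In those of $Y$, the bundle $p$ and each $r_l$ occur once. In those of $Z$, the bundle $p$ occurs twice and no $r_l$ occurs. All remaining agents consume $q$. The two kinds differ for at least $h-2$ agents, and $U$ is symmetric. Thus $(h-3)$-judgment does not suffice under symmetry. Take $h=4$ for part 2 and $h=n$ for part 3.

For part 4, let $y=(a,b,c,\ldots,c)$, and let $U$ consist of all permutations of allocations $x\geq y$ with $x\neq y$. Then $\succeq_U$ is symmetric and monotone, and $y\notin U$. Suppose that a constant allocation $e$ lies in $U$ and that $e'_ie$ does not. Then $e\geq c$, and hence $e'\not\geq a$. No allocation containing $e'$ lies in $U$, so sufficientarian judgment holds. But $c_2y\in U$ and $b_1y\in U$, so $1$-judgment fails at $y$.
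\end{proof}

\subsection{On thresholds}

A \emph{filter} is a monotone set closed under meets, such as a threshold set $\{a:a\geq\beta\}$. Theorem~2 of \citet{CY} uses a complementarity axiom to make the sufficient set a filter. On distributive lattices, including $\mathbb R^m_+$, this result also survives without separability. For monotone weak orders, the following is their axiom with the consumption of the other agents left arbitrary.

\medskip\noindent\textbf{Complements}: For all $i$, $x$, $a$, and $b$, either $(a\wedge b)_ix\succeq a_ix$ or $(a\wedge b)_ix\succeq b_ix$.

\begin{proposition}
Let $(A,\geq)$ be a distributive lattice. A preorder satisfies monotonicity, $n$-judgment, and complements iff it is maximin sufficientarian with sufficient sets that are filters.
\end{proposition}

\begin{proof}
Suppose that a filter $S$ binds at $y=(a\wedge b)_ix$. Then $N_S(y)$ equals $N_S(a_ix)$ or $N_S(b_ix)$, which gives complements. The other axioms follow from Corollary~\ref{cor:monotone}.

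Conversely, fix $x$ and let $U=\{z:x\not\succeq z\}$. We need a filter $S$ with $N_S(z)\not\subseteq N_S(x)$ for all $z\in U$. The filters form a closed subset of the compact space $\{0,1\}^A$, and each $z$ imposes a closed condition. It is therefore enough to treat finitely many $z$. Their bundles and those of $x$ generate a finite sublattice $F$, with greatest element $t$. We use the terminology of the proof of Theorem~\ref{thm:main}.

Choose $y\geq x$ maximal in $F^N\setminus U$ with respect to $\geq$. Then $y$ is critical. Let $j\in T(y)$. By complements and maximality, $y_j$ is not the meet of two strictly larger elements of $F$. If $a,b\in F$ and $a\wedge b\leq y_j$, then $y_j=(a\vee y_j)\wedge(b\vee y_j)$, so $a\leq y_j$ or $b\leq y_j$. Consequently,
\[
\{a\in F:a\not\leq y_j\text{ for all }j\in T(y)\}
\]
is a filter of $F$ containing $t$. Let $\beta$ be its least element, and put $S=\{a\in A:a\geq\beta\}$.

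Let $z\in F^N$ satisfy $N_S(z)\subseteq N_S(x)$. For $i\in T(y)$ we have $x_i\notin S$, so $z_i\leq y_j$ for some $j\in T(y)$. Hence $z$ lies below a reassignment of $y$. Monotonicity and $n$-judgment give $y\succeq z$, and so $z\notin U$, as required.
\end{proof}

\section{On separability without symmetry or completeness}\label{sec:separable}

We return to an abstract set $A$ and to sufficientarian judgment in its original form. The following property is implied by completeness. It is also implied by monotonicity when any two bundles have a lower bound.

\medskip\noindent\textbf{Lower bounds}: For all $i$, $x$, $a$, and $b$, there is $c\in A$ with $a_ix\succeq c_ix$ and $b_ix\succeq c_ix$.

\medskip
A \emph{qualitative measure} is a preorder $\trianglerighteq$ on $2^N$ such that $M\trianglerighteq\varnothing$ for all $M$, and
\[
M\trianglerighteq M'\iff M\cup K\trianglerighteq M'\cup K\qquad\text{whenever }K\cap(M\cup M')=\varnothing.
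\]
Call $\succeq$ \emph{coalitional sufficientarian} if there are a set $S$ and a qualitative measure such that $x\succeq y$ iff $N_S(x)\trianglerighteq N_S(y)$. Call it a \emph{dictatorship} if it ranks allocations by applying a preorder on $A$ to the bundle of one fixed agent.

\begin{theorem}\label{thm:separable}
Let $\succeq$ be a preorder satisfying lower bounds. It satisfies separability and sufficientarian judgment iff it is a dictatorship or is coalitional sufficientarian. It satisfies these two axioms and symmetry iff it is sufficientarian.
\end{theorem}

\begin{proof}
Assume the two axioms. Write $a\geq_ib$ if $a_ix\succeq b_ix$ for some, and hence all, $x$. Sufficientarian judgment says that
\begin{equation}\label{eq:greatest}
\text{if $b$ is not $\geq_i$-minimal, then $b$ is $\geq_j$-greatest for every $j\neq i$.}
\end{equation}
By lower bounds, a $\geq_i$-minimal bundle is $\geq_i$-least. Call $i$ \emph{essential} if $b>_ia$ for some $a,b$. For an inessential agent all bundles are least, so her consumption does not affect the ranking. If at most one agent is essential, $\succeq$ is therefore a dictatorship.

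Suppose that at least two agents are essential. Let $S$ be the set of bundles that are not minimal for at least one agent. Take $b\in S$, not minimal for $i$. By \eqref{eq:greatest}, $b$ is greatest for all $j\neq i$. One such $j$ is essential, so $b$ is not minimal for $j$. By \eqref{eq:greatest} again, $b$ is greatest for $i$ too. Thus the bundles in $S$ are greatest for all agents, and those outside $S$ are least for all agents. Both kinds exist, since some agent is essential. It follows that $N_S(x)\supseteq N_S(y)$ implies $x\succeq y$, and that $\succeq$ induces a preorder on $2^N$. By separability, this is a qualitative measure.

Conversely, both kinds of ranking are separable. For a coalitional sufficientarian ranking, $S$ binds everywhere. For a dictatorship of $i$, the set $\{a:x_i\not\geq_ia\}$ binds at $x$. Both are thus maximin sufficientarian. So they satisfy $n$-judgment, which implies sufficientarian judgment.

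Under symmetry, either no agent is essential or all are. In the first case, $\succeq$ is sufficientarian with $S=A$. In the second, coalitions of equal size are indifferent and adding an agent is a strict improvement, so $m_x(S)$ represents $\succeq$. Finally, a sufficientarian relation is symmetric and coalitional sufficientarian.
\end{proof}

\begin{remark}
The proof shows that for separable weak orders, sufficientarian judgment is equivalent to $k$-judgment for every $k$. Its symmetric conclusion uses separability only for singletons $M$. Without symmetry, the qualitative measure cannot always be replaced by weights: \citet{KPS} exhibit a complete qualitative measure on five points that no additive measure represents.
\end{remark}

We can now say exactly when completeness is redundant in the monotone version of the original theorem.

\begin{corollary}
Let $(A,\geq)$ be a partially ordered set. Every preorder satisfying monotonicity, symmetry, separability, and sufficientarian judgment is sufficientarian iff any two bundles have a lower bound.
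\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:separable}. For the other, suppose that $D=\{c:c\leq a\}$ and $D'=\{c:c\leq b\}$ are disjoint. Let $x\succeq y$ iff $m_x(D)\leq m_y(D)$ and $m_x(D')\leq m_y(D')$. This preorder is monotone, symmetric, and separable. If $e\succ e'_ie$, then $e\notin D\cup D'$, so changing another agent's bundle lowers neither count. Hence sufficientarian judgment holds. But the constant allocations $a$ and $b$ are not comparable.
\end{proof}

In particular, completeness can be deleted from Theorem~2 of \citet{CY}, in which $A$ is a meet-semilattice.

\section{On dispensing with upper bounds}\label{sec:unbounded}

It remains to ask whether Theorem~\ref{thm:main} holds with no auxiliary hypothesis. It does if the axiom is allowed to consider many improvements at once. The idea is to single out one beneficiary in each improvement, in such a way that no beneficiary is moved to a bundle from which a beneficiary is moved.

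\medskip\noindent\textbf{Strong judgment}: If $y\not\succeq x^l$ for $l=1,\ldots,s$, then there are agents $i_1,\ldots,i_s$, not necessarily distinct, such that $x^l_{i_l}\neq y_{i_{l'}}$ for all $l,l'$.

\medskip
Sufficientarian judgment follows by taking $y=a_ib$, $x^1=b$, and $x^2=c_jy$.

\begin{theorem}\label{thm:unbounded}
Let $A$ be an arbitrary nonempty set.
\begin{enumerate}
\item A preorder is maximin sufficientarian iff it satisfies strong judgment. It is enough to impose the axiom for $s\leq2^n$.
\item If $n=2$, a symmetric weak order is maximin sufficientarian iff it satisfies sufficientarian judgment.
\item If $n\geq3$ and $|A|\geq4$, there is a symmetric weak order that satisfies $n$-judgment and is not maximin sufficientarian.
\item Let $A$ be infinite and $n=4r$, where $r\geq2$. There is a symmetric weak order that is not maximin sufficientarian, but that agrees, on each set of fewer than $\binom{2r}{r}$ allocations, with some symmetric maximin sufficientarian weak order.
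\end{enumerate}
\end{theorem}

A violation of $n$-judgment is displayed by at most $n+2$ allocations. By part 4, without upper bounds the class cannot be characterized by axioms whose violations are displayed by fewer than $\binom{n/2}{n/4}$ allocations. The exponential size of the axiom in part 1 is thus necessary.

\begin{proof}
\emph{Part 1.} If $S$ binds at $y$, choose each $i_l$ so that $x^l_{i_l}\in S$ and $y_{i_l}\notin S$. Conversely, suppose that no set binds at $y$. For each $B\subseteq\{y_1,\ldots,y_n\}$, there is then $x^B$ with $y\not\succeq x^B$ and $N_B(x^B)\supseteq N_B(y)$. Let $i_B$ be the agents provided by strong judgment, and let $D$ be the set of all the bundles $y_{i_B}$. Since $y_{i_D}\in D$, we have $x^D_{i_D}\in D$, contrary to the axiom.

\emph{Part 2.} Necessity was shown in the proof of Theorem~\ref{thm:main}. Assume sufficientarian judgment, and let $y=(a,b)$. If agent 2 is not needy, $A\setminus\{a\}$ binds at $y$. If agent 1 is not needy, $A\setminus\{b\}$ binds. If both are needy, sufficientarian judgment and completeness give $y\succeq(b,b)$ and $y\succeq(a,a)$. Since $y\sim(b,a)$, the set $A\setminus\{a,b\}$ binds.

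For the remaining parts we use $\succeq_U$ for a symmetric set $U$, and describe allocations up to permutation. Say that $B\subseteq A$ \emph{separates} $z$ from $U$ if $m_z(B)>m_u(B)$ for all $u\in U$. For $z\notin U$, this holds iff $A\setminus B$ binds at $z$. Every set binds at members of $U$. So $\succeq_U$ is maximin sufficientarian iff every $z\notin U$ is separated from $U$ by some set.

\emph{Part 3.} Take distinct bundles $a,b,c,d$, and let $U$ consist of $u=(a,\ldots,a,b)$ and $u'=(c,\ldots,c,d)$. Let $z=(a,\ldots,a,b,c)\notin U$. If $a\in B$ or $c\notin B$, then $m_u(B)\geq m_z(B)$. Otherwise $m_{u'}(B)\geq n-1\geq2\geq m_z(B)$. So $z$ is not separated.

Suppose that $(x,y)$ violates $n$-judgment. We may assume that $x$ is a permutation of $u$. Then $y\notin U$ contains both $a$ and $b$. Some agent is needy at $y$, so $y$ is one change away from $U$. Hence $y$ is a permutation of $(a,\ldots,a,b,e)$ with $e\neq a$. No agent holding $a$ is needy there, so $m_x(a)\leq n-2$, a contradiction.

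\emph{Part 4.} Choose disjoint sets $P,Q,R$ of bundles, of sizes $r+1$, $r-1$, and $2r$. Let $X$ be their union, and let $x$ use each bundle of $X$ once. For each $C\subseteq R$ with $|C|=r$, choose a set $E_C$ of $2r-1$ bundles, these sets being disjoint from $X$ and from each other. Let $U$ consist of the following allocations:
\begin{itemize}
\item $u^*$, which uses each bundle of $R$ twice;
\item $u^{pq}$, for $p\in P$ and $q\in Q$, which is $x$ with $p$ replaced by $q$;
\item $u^C$, for each $C$, which uses each bundle of $P\cup C\cup E_C$ once.
\end{itemize}

First, $x\notin U$ is not separated from $U$. Suppose that $B$ separates it. Comparison with the $u^{pq}$ gives $P\subseteq B$ and $Q\cap B=\varnothing$. Comparison with $u^*$ then gives $r+1+|B\cap R|>2|B\cap R|$. So $B\cap R$ is contained in some $C$, and $m_{u^C}(B)\geq m_x(B)$, a contradiction.

Second, every $z\notin U$ other than $x$ is separated from $U$. Suppose not, and let $Z$ be the set of bundles used by $z$. Since $Z$ does not separate, some member of $U$ uses only bundles of $Z$. It is not a $u^C$, since $u^C$ uses $n$ distinct bundles and $z\notin U$. We claim that some $u^{pq}$ uses only bundles of $Z$. Otherwise $u^*$ does, so $R\subseteq Z$. As $z\notin U$, some $a\in R$ occurs exactly once in $z$. Since $Z\setminus\{a\}$ does not separate, some $u\in U$ has $m_u(Z\setminus\{a\})\geq n-1$. This $u$ is not $u^*$, which uses $a$ twice. It is not a $u^{pq}$, which uses $a$ once and would then use only bundles of $Z$. So $u=u^C$ for some $C$. But then $Z$ contains $n-1$ bundles of $u^C$ and also the $r\geq2$ bundles of $R\setminus C$, contrary to $|Z|\leq n$.

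By the claim, $z$ is $x$ with some $p\in P$ replaced by a bundle $f$, and $f\notin Q\cup\{p\}$. Fix $p'\in P\setminus\{p\}$. If $f\in P$, then $\{f\}$ separates $z$ from $U$. If $f\in R$, then $\{f,p'\}$ does. If $f\notin X$, choose $a\in R$, taking $a\notin C$ in case $f\in E_C$. Then $\{f,p',a\}$ separates, since $z$ has three agents in this set and each member of $U$ has at most two. This proves the second assertion.

Now let $U_C$ be $U$ without the permutations of $u^C$. The set $P\cup C$ separates $x$ from $U_C$, and $E_C$ separates $u^C$ from $U_C$. All other allocations outside $U_C$ are separated by the second assertion. So each $\succeq_{U_C}$ is maximin sufficientarian, whereas $\succeq_U$ is not. Given fewer than $\binom{2r}{r}$ allocations, there is a $C$ such that none of them is a permutation of $u^C$. On these allocations, $\succeq_U$ and $\succeq_{U_C}$ agree.
\end{proof}

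\section{Conclusion}\label{sec:conclusion}

Our results divide the theorem of \citet{CY} into its parts. Sufficientarian judgment, once extended, provides at each allocation a line between haves and have-nots, such that any improvement must carry a have-not across it. Separability makes this line the same at all allocations, unless there is a dictator. Symmetry makes the number of haves all that matters. Completeness can often be derived from the other axioms.

We leave two questions open. The first concerns symmetric rankings on spaces of finite width $w$ with $4\leq w<n$. Our proofs place the smallest $k$ that suffices between $w-2$ and $n-2$, but do not determine it. The second concerns infinite populations. There, a single agent may never affect the ranking, and neediness would have to be defined for groups.

\begin{thebibliography}{99}

\bibitem[Alcantud et~al.(2022)]{AMV}
Alcantud, J.~C.~R., M.~Mariotti, and R.~Veneziani (2022). Sufficientarianism. \emph{Theoretical Economics} 17, 1529--1557.

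\bibitem[Basili et~al.(2026)]{BSV}
Basili, M., E.~Savaglio, and S.~Vannucci (2026). Sufficientarian grading rules and rankings: Characterizations and implementation. arXiv:2607.08293.

\bibitem[Bossert et~al.(2023)]{BCK}
Bossert, W., S.~Cato, and K.~Kamaga (2023). Thresholds, critical levels, and generalized sufficientarian principles. \emph{Economic Theory} 75, 1099--1139.

\bibitem[Chambers et~al.(2025)]{CMWW}
Chambers, C.~P., A.~Miller, R.~Wang, and Q.~Wu (2025). Max- and min-stability under first-order stochastic dominance. arXiv:2403.13138.

\bibitem[Chambers and Ye(2024)]{CY}
Chambers, C.~P., and S.~Ye (2024). Haves and have-nots: A theory of economic sufficientarianism. \emph{Journal of Economic Theory}, article 105805. Results are numbered as in arXiv:2301.08666.

\bibitem[Couceiro and Marichal(2009)]{CM}
Couceiro, M., and J.-L.~Marichal (2009). Axiomatizations of quasi-polynomial functions on bounded chains. \emph{Aequationes Mathematicae} 78, 195--213.

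\bibitem[Kraft et~al.(1959)]{KPS}
Kraft, C.~H., J.~W.~Pratt, and A.~Seidenberg (1959). Intuitive probability on finite sets. \emph{Annals of Mathematical Statistics} 30, 408--419.

\bibitem[Kreps(1979)]{Kreps}
Kreps, D.~M. (1979). A representation theorem for ``preference for flexibility.'' \emph{Econometrica} 47, 565--577.

\bibitem[Kupper and Zapata(2024)]{KZ}
Kupper, M., and J.~M.~Zapata (2024). Maxitive functions with respect to general orders. arXiv:2403.06613.

\bibitem[Nakada and Sakamoto(2024)]{NS}
Nakada, S., and N.~Sakamoto (2024). The multi-threshold generalized sufficientarianism and level-oligarchy. RCNE Discussion Paper 13, Hitotsubashi University.

\bibitem[Scott and Suppes(1958)]{SS}
Scott, D., and P.~Suppes (1958). Foundational aspects of theories of measurement. \emph{Journal of Symbolic Logic} 23, 113--128.

\end{thebibliography}
\end{document}
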